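\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}

\title{A Short Proof of Coherence for\\ Bayesian Phase I Cancer Trial Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the coherence theorem of \citet{BL} for Phase~I designs that minimize posterior expected loss. The original argument relies on the probability of toxicity being non-increasing in the maximum tolerated dose. Under that condition we obtain the theorem by integrating one pointwise inequality, without derivatives or double integrals, and without the assumptions of a convex loss and an interval of doses. The two-parameter logistic model does not satisfy the condition, and we show that for this model the theorem is false as printed. The same inequality nevertheless proves it there, for every prior, whenever the loss is smallest at the maximum tolerated dose. For strictly convex losses this proviso is shown to be necessary, up to truncation of the dose range.
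\end{abstract}

\section{Introduction}\label{sec:intro}

Patients in a Phase~I cancer trial are treated one after another, and their outcomes guide the search for the \textit{maximum tolerated dose} (MTD), at which a \textit{dose limiting toxicity} (DLT) occurs with a prescribed probability~$p$. In Bayesian designs such as the continual reassessment method (CRM) of \citet{OQuigley} and escalation with overdose control (EWOC) of \citet{Babb}, each dose is computed from a posterior distribution. It is not evident that such a computation will never raise the dose immediately after a DLT, or lower it immediately after a patient has tolerated it. \citet{Cheung} called designs that avoid both moves ``coherent'' and proved that the one-parameter Bayesian CRM is one of them. \citet{TR} did the same for EWOC in a one-parameter model, by ordering the successive posterior distribution functions of the MTD.

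\citet[Theorem~1]{BL} gave a criterion for general loss functions. They differentiate the posterior risk, write the change in its derivative as a double integral, and determine the sign of that integral by symmetrization. We instead compare two doses directly and subtract a constant from the likelihood. Neither device is new. Subtracting a constant at a sign change is the classical argument for monotone likelihood ratio families \citep{KR}, and comparing differences rather than derivatives is standard in monotone comparative statics \citep{Topkis,Athey,QS}. Part~(a) of our Theorem~\ref{thm:coh} could be deduced from that theory, although we use none of its results. What appears to be new is that taking the constant to be $p$ makes the argument work when there is no monotone likelihood ratio, and that the printed theorem needs a correction.

Section~\ref{sec:setup} fixes the notation and identifies the condition on the model that underlies the original proof. Section~\ref{sec:coh} states the coherence theorem and explains the idea of the new proof. Section~\ref{sec:incoh}, on which that proof does not depend, shows why the printed statement has to be qualified.

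\section{Dose-Toxicity Models, Loss Functions and Coherent Dose Sequences}\label{sec:setup}

Let $\mathcal X\subset\mathbb R$ be the dose space, $F_\theta(x)$ the probability of DLT at dose $x$, and $\eta=F_\theta^{-1}(p)$ the MTD, where $0<p<1$. Since toxicity increases with dose,
\begin{equation}\label{eq:cross}
F_\theta(x)\le p\quad\mbox{if } x\le\eta,\qquad F_\theta(x)\ge p\quad\mbox{if } x\ge\eta .
\end{equation}
The main example is the two-parameter logistic model, which in terms of $\theta=(\eta,\beta)$ is
\begin{equation}\label{eq:logistic}
F_\theta(x)=1\big/\{1+(p^{-1}-1)e^{\beta(\eta-x)}\},\qquad \beta>0.
\end{equation}

Write $y_n=1$ if the $n$th patient has a DLT and $y_n=0$ if not. Let $\Pi_0$ be the prior distribution of $\theta$ and $\Pi_n$ the posterior after $n$ patients. A loss function $\ell$ determines the doses through
\begin{equation}\label{eq:design}
x_{n+1}=\arg\min_{x\in\mathcal X}R_n(x),\qquad R_n(x)=E_{\Pi_n}\ell(\eta,x).
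\end{equation}
As this notation presupposes, the expectations are finite and the minima are attained. We do not need the minimizer to be unique: in case of a tie, the current dose is retained if it is among the minimizers. Other tie-breaking rules are treated in the Appendix. The sequence is \textit{coherent} if $x_{n+1}\le x_n$ whenever $y_n=1$, and $x_{n+1}\ge x_n$ whenever $y_n=0$.

Theorem~1 of \citet{BL} asserts coherence when $\mathcal X$ is a finite interval, $\ell$ is convex in $x$, and
\begin{equation}\label{eq:diff}
\ell(\eta,x)-\ell(\eta,x')\ \mbox{ is non-increasing in $\eta$ whenever } x>x'.
\end{equation}
The last step of their proof uses that the model is non-increasing in the MTD, that is,
\begin{equation}\label{eq:mono}
F_\theta(x)\ge F_{\theta'}(x)\ \mbox{ for all $x\in\mathcal X$ whenever } \eta<\eta',
\end{equation}
where $\eta'$ is the MTD under $\theta'$. Their concluding section extends the theorem to all such models. Condition~(\ref{eq:mono}) holds for $F_\theta(x)=\{(\tanh x+1)/2\}^\theta$, and for (\ref{eq:logistic}) with known slope. It fails for (\ref{eq:logistic}) with unknown slope, the setting in which the theorem is printed, because curves with different slopes cross.

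To handle that setting, call the loss \textit{centered} if $\ell(\eta,x)$ is non-increasing in $x$ for $x\le\eta$ and non-decreasing for $x\ge\eta$. For a convex loss and $\eta\in\mathcal X$, this only says that no dose is better than the MTD itself.

\section{Coherence and the Conditions It Requires}

\subsection{Coherence from a Pointwise Inequality}\label{sec:coh}

The following theorem is proved in the Appendix.

\begin{theorem}\label{thm:coh}
For every prior, the dose sequence (\ref{eq:design}) is coherent in each of the following cases.
\begin{itemize}
\item[(a)] The loss satisfies (\ref{eq:diff}) and the model satisfies (\ref{eq:mono}).
\item[(b)] $\mathcal X$ is an interval, the loss is convex in $x$ and centered, and the model satisfies (\ref{eq:cross}).
\end{itemize}
\end{theorem}

Part~(a) is the theorem of Bartroff and Lai for all models that are non-increasing in the MTD, with two of its hypotheses removed. The loss need not be convex, and $\mathcal X$ may be any set, such as a finite panel of doses. Part~(b) covers the two-parameter logistic model, and indeed any family of increasing dose-toxicity curves, without requiring (\ref{eq:diff}). The CRM loss $(\eta-x)^2$ and the EWOC loss $\omega(\eta-x)^++(1-\omega)(x-\eta)^+$, $0<\omega<1$, are convex and centered. Both applications made by Bartroff and Lai are therefore valid in model~(\ref{eq:logistic}) for every prior.

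The idea is easiest to see for CRM. If the current dose is the posterior mean $x=E\eta$, then (\ref{eq:cross}) gives $(x-\eta)\{F_\theta(x)-p\}\ge0$, the sign condition familiar from \citet{RM}. Hence
$$E[(x-\eta)F_\theta(x)]\ \ge\ p\,E(x-\eta)=0,$$
which says that the posterior mean after a DLT is at most $x$. In general, the outcome just observed has likelihood at least some constant $c$ at the parameter values that oppose an incoherent move, and at most $c$ at those that favor it. A move that was not worthwhile before the update thus cannot become worthwhile after it.

\subsection{Incoherence in the Two-Parameter Logistic Model}\label{sec:incoh}

For any non-decreasing $\phi$, the loss $\ell(\eta,x)=\{x-\phi(\eta)\}^2$ is convex in $x$ and satisfies (\ref{eq:diff}), because
$$\ell(\eta,x)-\ell(\eta,x')=x^2-(x')^2-2(x-x')\phi(\eta).$$
It therefore meets all the printed hypotheses of \citet{BL}. The dose it selects is the point of $\mathcal X$ nearest to the posterior mean of $\phi(\eta)$.

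\bigskip

\textit{Example 1: Dosing at half the MTD.} In model (\ref{eq:logistic}) take $p=1/3$, $\mathcal X=[0,10]$ and $\phi(\eta)=\eta/2$. Let the prior give probability $1/2$ to each of
$$(\eta,\beta)=(4,\ \log4)\qquad\mbox{and}\qquad(\eta,\beta)=\left(8,\ \tfrac15\log\tfrac74\right).$$
Then $x_1=3$, where the two probabilities of DLT are $1/9$ and $2/9$. After a DLT the posterior probabilities are $1/3$ and $2/3$, so that $x_2=10/3>x_1$. The design is incoherent.

\bigskip

\textit{Example 2: The uniform prior.} The failure also occurs with the prior used in the simulations of \citet{BL}. Let $\mathcal X=[x_{\min},x_{\max}]$ and $\rho=F_\theta(x_{\min})$, and let $(\rho,\eta)$ be uniform on $(0,p)\times(x_{\min},x_{\max})$. At the midpoint $t$ of $\mathcal X$, model (\ref{eq:logistic}) gives
\begin{equation}\label{eq:rho}
\operatorname{logit}F_\theta(t)=\operatorname{logit}p+(\operatorname{logit}p-\operatorname{logit}\rho)\,\frac{t-\eta}{\eta-x_{\min}}.
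\end{equation}
Let $q$ be the posterior probability of $\{\eta>t\}$ after a single DLT at $t$. By (\ref{eq:rho}), $q<1/2$, so
$$\phi(\eta)=x_{\min}+(t-x_{\min})\,\frac{\mathbf 1\{\eta>t\}-q}{1/2-q}$$
is non-decreasing. This choice gives $x_1=t$ and, after a DLT, $x_2=x_{\min}$. By (\ref{eq:rho}) again, the conditional density of $\rho$ given $\eta$ under $\Pi_1$ is strictly increasing if $\eta>t$ and strictly decreasing if $\eta<t$. Thus
$$E_{\Pi_1}(\rho\mid\eta>t)>p/2>E_{\Pi_1}(\rho\mid\eta<t).$$
A DLT at $x_2$ has likelihood $\rho$, so it raises the probability of $\{\eta>t\}$ above $q$. Hence $x_3>x_2$, an escalation after two consecutive DLTs.

\bigskip

Neither loss is centered. The next theorem, also proved in the Appendix, shows that among strictly convex losses Theorem~\ref{thm:coh}(b) accounts for all those that guarantee coherence in this model.

\begin{theorem}\label{thm:sharp}
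Let $\mathcal X=[x_{\min},x_{\max}]$ and consider model (\ref{eq:logistic}) with $\eta\in\mathcal X$ and $\beta>0$. Suppose that $\ell(\eta,\cdot)$ is continuous and strictly convex, with minimizer $m(\eta)$. Then (\ref{eq:design}) is coherent for every prior if and only if there are $a\le b$ in $\mathcal X$ such that $m(\eta)=\min\{\max(\eta,a),b\}$ for all $\eta$. In that case all doses lie in $[a,b]$, and the loss is centered on $[a,b]$.
\end{theorem}

\section{Conclusion and Discussion}

Coherence of a design that minimizes posterior loss comes down to a comparison of signs. When the dose-toxicity curves are ordered by their MTDs, the comparison can be made between any two doses, and convexity plays no role. When the curves may cross, they are still separated at the current dose by the level $p$, according to whether their MTD lies above or below that dose. This suffices for a centered loss, and convexity serves only to reduce the comparison to small moves. In both cases the loss must stay the same from one patient to the next; see \citet{BL} and \citet{Wheeler} for the incoherence that can arise when the EWOC bound $\omega$ is raised during a trial.

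\section*{Appendix}

\textit{Proof of Theorem~\ref{thm:coh}.} Write $x=x_n$ and $E=E_{\Pi_{n-1}}$. If $y_n=1$, let $W=F_\theta(x)$ and take any dose $z>x$. If $y_n=0$, let $W=1-F_\theta(x)$ and take any dose $z<x$. Put $D=\ell(\eta,z)-\ell(\eta,x)$. Then $E(D)\ge0$ because $x$ minimizes $R_{n-1}$, and Bayes' rule gives
$$R_n(z)-R_n(x)=E(DW)/E(W).$$
It suffices to show that $E(DW)\ge0$, for then $z$ is not preferred to $x$.

(a) By (\ref{eq:diff}) and (\ref{eq:mono}), $D$ and $W$ are both non-increasing in $\eta$ if $y_n=1$, and both non-decreasing if $y_n=0$. So no value of $W$ on $\{D<0\}$ exceeds a value of $W$ on $\{D>0\}$. Let $c\ge0$ be the supremum of $W$ on $\{D<0\}$, with $c=0$ if that set is empty. Then $D(W-c)\ge0$ for every $\theta$, and hence
$$E(DW)\ge c\,E(D)\ge0 .$$

(b) By convexity, the quotients $k\{\ell(\eta,x+(z-x)/k)-\ell(\eta,x)\}$, $k=1,2,\ldots$, decrease from $D$ to a limit $u\le D$. Each has non-negative mean because $x$ minimizes $R_{n-1}$, so $E(u)\ge0$ by monotone convergence. Let $c=p$ if $y_n=1$ and $c=1-p$ if $y_n=0$. If $\eta$ lies strictly on the same side of $x$ as $z$, then $u\le0$ since the loss is centered, and $W\le c$ by (\ref{eq:cross}). Otherwise $u\ge0$ and $W\ge c$, for the same reasons. Thus $u(W-c)\ge0$, and hence
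$$E(DW)\ge E(uW)\ge c\,E(u)\ge0 .\eqno\Box$$

\bigskip

\noindent\textit{Remark:} If $0<F_\theta(x)<1$, Theorem~\ref{thm:coh} also holds when ties are always resolved by the smallest minimizer, or always by the largest. Indeed, $E(DW)=0$ then implies $E(D)=0$. In (a) this is immediate if $c>0$, while $c=0$ forces $D\ge0$ and so $D=0$ almost surely. In (b), equality forces $D=u$ almost surely and $E(u)=0$. So if $x_{n+1}=z$, both $x$ and $z$ would minimize both $R_{n-1}$ and $R_n$, and neither rule could select first $x$ and then $z$.

\bigskip

\noindent\textit{Proof of Theorem~\ref{thm:sharp}.} Suppose that $m$ has the stated form. Every $\ell(\eta,\cdot)$ is then strictly decreasing below $a$ and strictly increasing above $b$, so all doses lie in $[a,b]$. The loss is centered on that interval, and Theorem~\ref{thm:coh}(b) applies.

Conversely, assume coherence for every prior. Suppose that $m(\eta_1)<x<m(\eta_2)$, and let $g_i$ be the right derivative of $\ell(\eta_i,\cdot)$ at $x$, so that $g_1>0>g_2$. For arbitrary $\beta_1,\beta_2>0$, give $\theta_1=(\eta_1,\beta_1)$ and $\theta_2=(\eta_2,\beta_2)$ prior probabilities proportional to $-g_2$ and $g_1$. The strictly convex function $R_0$ has right derivative $0$ at $x$, so $x_1=x$. After a DLT, the right derivative of $R_1$ at $x$ is a positive multiple of $F_{\theta_1}(x)-F_{\theta_2}(x)$. If it were negative we would have $x_2>x_1$, so $F_{\theta_1}(x)\ge F_{\theta_2}(x)$.

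Now $F_\theta(x)\to p$ as $\beta\to0$. Letting $\beta_2\to0$ gives $\eta_1\le x$, and letting $\beta_1\to0$ instead gives $x\le\eta_2$. Since $x$ was arbitrary,
$$m(\eta_1)<m(\eta_2)\quad\mbox{implies}\quad \eta_1\le m(\eta_1)\ \mbox{ and }\ m(\eta_2)\le\eta_2 .$$
Put $a=\inf m$ and $b=\sup m$. Then $\eta\le m(\eta)$ whenever $m(\eta)<b$, and $\eta\ge m(\eta)$ whenever $m(\eta)>a$. Together these give $m(\eta)=\min\{\max(\eta,a),b\}$.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem[Athey(2002)]{Athey}
Athey, S. (2002). Monotone comparative statics under uncertainty. {\em Quarterly Journal of Economics} {\bf 117,} 187--223.

\bibitem[Babb et~al.(1998)]{Babb}
Babb, J., Rogatko, A., and Zacks, S. (1998). Cancer phase I clinical trials: Efficient dose escalation with overdose control. {\em Statistics in Medicine} {\bf 17,} 1103--1120.

\bibitem[Bartroff and Lai(2011)]{BL}
Bartroff, J. and Lai, T.~L. (2011). Incorporating individual and collective ethics into phase I cancer trial designs. {\em Biometrics} {\bf 67,} 596--603. arXiv:1108.1223.

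\bibitem[Cheung(2005)]{Cheung}
Cheung, Y.~K. (2005). Coherence principles in dose-finding studies. {\em Biometrika} {\bf 92,} 863--873.

\bibitem[Karlin and Rubin(1956)]{KR}
Karlin, S. and Rubin, H. (1956). The theory of decision procedures for distributions with monotone likelihood ratio. {\em Annals of Mathematical Statistics} {\bf 27,} 272--299.

\bibitem[O'Quigley et~al.(1990)]{OQuigley}
O'Quigley, J., Pepe, M., and Fisher, L. (1990). Continual reassessment method: A practical design for phase I clinical trials in cancer. {\em Biometrics} {\bf 46,} 33--48.

\bibitem[Quah and Strulovici(2009)]{QS}
Quah, J.~K.-H. and Strulovici, B. (2009). Comparative statics, informativeness, and the interval dominance order. {\em Econometrica} {\bf 77,} 1949--1992.

\bibitem[Robbins and Monro(1951)]{RM}
Robbins, H. and Monro, S. (1951). A stochastic approximation method. {\em Annals of Mathematical Statistics} {\bf 22,} 400--407.

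\bibitem[Tighiouart and Rogatko(2010)]{TR}
Tighiouart, M. and Rogatko, A. (2010). Dose finding with escalation with overdose control (EWOC) in cancer clinical trials. {\em Statistical Science} {\bf 25,} 217--226.

\bibitem[Topkis(1978)]{Topkis}
Topkis, D.~M. (1978). Minimizing a submodular function on a lattice. {\em Operations Research} {\bf 26,} 305--321.

\bibitem[Wheeler(2018)]{Wheeler}
Wheeler, G.~M. (2018). Incoherent dose-escalation in phase I trials using the escalation with overdose control approach. {\em Statistical Papers} {\bf 59,} 801--811.

\end{thebibliography}

\end{document}
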